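\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\mathscr{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Vortex Sheets under Navier Boundary Conditions and Stochastic Lie Transport: Well-Posedness and Inviscid Limit for Arbitrary Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
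\maketitle

\begin{abstract}
We study the 2D Navier-Stokes Equation with Stochastic Advection by Lie Transport in any smooth bounded domain, under Navier boundary conditions with any friction coefficient. If the initial velocity has finite energy and its vorticity is a finite measure, we bound the vorticity in $L^1$ uniformly in the viscosity. If the singular part of this measure has one sign, as in Delort's theorem, then the viscous dissipation vanishes and every inviscid limit point is a martingale weak solution of the Stochastic Euler Equation. These results appear to be new also without noise, where the inviscid limit was known for vorticity in $L^p$ with $p>1$. For bounded vorticity the limit is pathwise unique and is attained on the original probability space. We also prove that global strong solutions exist for every friction coefficient, whereas under the no-slip condition they generically fail to exist even locally.
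\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Transport noise in the Navier-Stokes Equations goes back at least to Brze\'zniak, Capi\'nski and Flandoli \cite{BCF}, and was later derived from physical principles by Holm \cite{Holm} and M\'emin \cite{Memin}. We consider Holm's model, Stochastic Advection by Lie Transport (SALT),
\begin{equation}\label{strat}
du+\big(u\cdot\nabla u-\nu\Delta u\big)dt+\sum_{i=1}^\infty\Big(\xi_i\cdot\nabla u+\sum_{j=1}^2u^j\nabla\xi_i^j\Big)\circ dW^i+\nabla d\rho=0,\qquad \operatorname{div}u=0,
\end{equation}
in a smooth bounded domain $\Om\subset\R^2$. Here $\rho$ is the pressure, the $W^i$ are independent Brownian Motions and the $\xi_i$ are given divergence-free fields. On $\partial\Om$ we impose the Navier conditions
\begin{equation}\label{navier}
u\cdot\mathbf n=0,\qquad 2(Du)\mathbf n\cdot\iota+\alpha\,u\cdot\iota=0,
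\end{equation}
where $\mathbf n$ and $\iota$ are the unit outer normal and tangent, $Du$ is the symmetric gradient and $\alpha\in C^2(\partial\Om)$ is the friction. Let $\kappa$ be the curvature of $\partial\Om$ and $w=\curl u$ the vorticity. By \cite[Lemma 2.1]{CMR}, (\ref{navier}) is equivalent to
\begin{equation}\label{navier2}
u\cdot\mathbf n=0,\qquad w=\gamma\,u\cdot\iota,\qquad\text{where }\gamma:=2\kappa-\alpha .
\end{equation}
Unless $\gamma=0$ the wall creates vorticity, and the inviscid limit depends on controlling how much.

Without noise, the free boundary case $\gamma=0$ is classical \cite{Lions}. For general friction the limit was established by Clopeau, Mikeli\'c and Robert \cite{CMR} for bounded vorticity, and by Lopes Filho, Nussenzveig Lopes and Planas \cite{LNP} for vorticity in $L^p$ with $p>2$; see also \cite{Kelliher}. Very recently Demmel \cite{Demmel} reached all $p>1$ in simply connected domains, with strong convergence of the vorticity and with friction allowed to grow as $\nu\to0$. The Euler Equation can be solved for rougher data. Delort's theorem \cite{Delort}, with the extensions \cite{Majda,VW,Schochet}, covers finite energy flows whose vorticity is the sum of an integrable function and a non-negative measure. On the torus such solutions arise as inviscid limits, and there is no anomalous dissipation \cite{DRP,ELN}. For viscous flows in a bounded domain, \cite{CLNV} obtains a weak Euler solution in the limit \emph{assuming} local $L^1$ bounds and non-concentration of the vorticity.

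With noise, the free boundary condition was used in \cite{Bessaih,BP}, and general friction was treated for additive noise in \cite{CT}. The work closest to ours is that of Goodair \cite{Goodair}. For fields $\xi_i$ vanishing to second order on $\partial\Om$, he proved that (\ref{strat})--(\ref{navier}) has global strong solutions if $\alpha\geq\kappa$. He also obtained a martingale solution of the SALT Euler Equation as an inviscid limit when $\alpha=2\kappa$, $\kappa\geq0$ and the initial vorticity is in $L^2$. On the torus, the SALT Euler Equation was solved for bounded vorticity in \cite{BFM} and for non-negative vortex sheets in \cite{BM}.

In this paper the domain and the friction are arbitrary, and the $\xi_i$ need only be tangent to the boundary. We prove the following.
\begin{enumerate}
\item The vorticity is bounded in $L^1$ uniformly in $\nu$ whenever it is initially a finite measure. In Delort's class there is no anomalous dissipation, and the inviscid limit solves the SALT Euler Equation. For bounded vorticity that solution is pathwise unique. See Theorems \ref{thm estimates} and \ref{thm limit}.
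\item Global strong solutions exist for every $\alpha$. For the no-slip condition, formally $\alpha=\infty$, they generically do not exist unless every $\xi_i$ is a rigid motion. See Theorem \ref{thm wp} and Proposition \ref{prop noslip}.
\end{enumerate}

The first item is our main result. It includes the case $\xi_i=0$, in which we believe it is already new for $L^1$ vorticity. The $L^1$ bound is critical: in the estimates of \cite{Demmel} the vorticity created at the wall is bounded by a positive power of $\nu$, and that power tends to zero as $p\to1$. Two ingredients take its place.

The first is an inequality which bounds the creation of vorticity by the viscous dissipation (Proposition \ref{prop wall}). As in \cite{Demmel}, we test the vorticity equation with a quadratic weight in a thin collar, so that diffusion competes with the normal velocity. We do not bound the normal velocity pointwise, which would lose at least a logarithm of $\nu$. Instead we truncate the vorticity at the size of its boundary values, and estimate the normal velocity in $L^2$ of the collar by the dissipation of enstrophy.

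The second ingredient is that the dissipation vanishes. De Rosa and Park \cite{DRP} reduce this to excluding concentration of vorticity at the scale $\sqrt\nu$. Delort's argument excludes such concentration in the interior, but not at the wall. We use that the mass of vorticity above the level $\eta/\nu$ is non-increasing in time. It therefore suffices to estimate this mass at one very early time, before much vorticity has reached the wall or been created there.

In the second item, the removal of the hypothesis $\alpha\geq\kappa$ is elementary, since it only requires shifting the Stokes Operator. The treatment of tangent $\xi_i$ rests on an identity for the Leray Projector. The no-slip statement gives a negative answer to a problem left open in \cite{Goodair,Goodair2,Goodair3}.

The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec prelim} sets up the problem and states the results.
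\item Section \ref{sec sns} treats a fixed viscosity.
\item Section \ref{sec limit} proves the estimates which are uniform in the viscosity and passes to the limit.
\item Section \ref{sec conclusion} discusses what remains open.
\item Section \ref{sec appendix} contains an It\^o Formula and the auxiliary results that we use.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{Elementary Notation}

Fix $T>0$ and a smooth, bounded, connected domain $\Om\subset\R^2$, which may have holes. We write $\norm{\cdot}_p$ for the norm of $L^p(\Om)$, and $\norm{\cdot}$, $\inner{\cdot}{\cdot}$ for the norm and inner product of $L^2(\Om)$. The symbols $\int$ and $\oint$ without limits denote integration over $\Om$ and $\partial\Om$. We put $x^\perp=(-x^2,x^1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\iota=\mathbf n^\perp$ and $\cL_f=f\cdot\nabla$. We fix $\Gamma\in C^2(\bar\Om;\R^2)$ with $\Gamma=\gamma\iota$ on $\partial\Om$.

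Let $d$ be the distance to $\partial\Om$. Choose $\delta_0>0$ such that $d$ is smooth and $\delta_0|\Delta d|\leq\frac12$ on $\{d\leq\delta_0\}$. For $f\in W^{1,2}$ and $\delta\leq\delta_0$, integration along normals gives
\begin{equation}\label{trace}
\oint f^2+\frac1\delta\int_{\{d<\delta\}}f^2\leq C\norm{f}\norm{f}_{W^{1,2}},\qquad
\int_{\{d<\delta\}}f^2\leq C\delta^2\int_{\{d<\delta\}}|\nabla f|^2\ \text{ if }f|_{\partial\Om}=0 .
\end{equation}
The $W^i$ are independent Brownian Motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$ satisfying the usual conditions, and $\mathcal W=(W^i)$. The letter $\cM$ denotes a continuous local martingale starting from zero, which may change from line to line.

\subsection{Functional Framework}

Let $C^\infty_{0,\sigma}$ be the space of smooth, compactly supported, divergence-free fields. Let $H$ be its closure in $L^2$, let $\cP$ be the orthogonal projection onto $H$, and let $V=H\cap W^{1,2}$. The projection $\cP$ annihilates gradients and is bounded on $W^{1,2}$.

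Every $f\in H$ is an orthogonal sum $f=\nabla^\perp\psi+h$. Here $\psi\in W^{1,2}_0$ solves $\Delta\psi=\curl f$, and $h$ lies in a finite dimensional space of smooth curl-free fields. Hence
\begin{equation}\label{divcurl}
\norm{f}_{W^{j+1,p}}\leq C_p\big(\norm{\curl f}_{W^{j,p}}+\norm{f}\big),\qquad j=0,1,\quad1<p<\infty .
\end{equation}
For $j=0$ and $p\geq2$ one may take $C_p=Cp$, see \cite{Yudovich}. If $f\in V$ and $X$ is smooth and harmonic, then $\oint X\partial_{\mathbf n}\psi=\int X\Delta\psi$. By duality and the maximum principle,
\begin{equation}\label{L1trace}
\oint|f|\leq C\big(\norm{\curl f}_1+\norm{f}\big),\qquad f\in V .
\end{equation}

On $V$ we define
\[
a(f,g)=\inner{\curl f}{\curl g}-\oint\gamma f\cdot g,\qquad\norm{f}_V^2=a(f,f)+\lambda\norm{f}^2 .
\]
By (\ref{trace}) and (\ref{divcurl}) we can fix $\lambda>0$ so large that $\norm{\cdot}_V$ is equivalent to the $W^{1,2}$ norm. This needs no condition on the sign of $\alpha$. Let $A$ be the self-adjoint operator on $H$ associated with $a$.

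\begin{lemma}
We have $D(A)=\{f\in V\cap W^{2,2}:\curl f=\gamma f\cdot\iota\text{ on }\partial\Om\}$ and $A=-\cP\Delta$. The norms $\norm{(A+\lambda)f}$ and $\norm{f}_{W^{2,2}}$ are equivalent on $D(A)$.
\end{lemma}

\begin{proof}
If $f$ lies in the stated space, then $\Delta f=\nabla^\perp\curl f$, and Green's formula gives $a(f,g)=-\inner{\Delta f}{g}$ for $g\in V$. Conversely let $f\in D(A)$. Let $z\in W^{1,2}$ solve $\Delta z=-\curl Af$ with $z=\gamma f\cdot\iota$ on $\partial\Om$. For $\psi\in W^{2,2}\cap W_0^{1,2}$, the identity $a(f,\nabla^\perp\psi)=\inner{Af}{\nabla^\perp\psi}$ becomes $\inner{\curl f-z}{\Delta\psi}=0$. Thus $\curl f=z$, and (\ref{divcurl}) completes the proof.
\end{proof}

The operator $A+\lambda$ has compact inverse, with eigenvalues $\lambda_n\uparrow\infty$. The projection $\cP_n$ onto its first $n$ eigenfunctions is orthogonal in both $H$ and $V$.

\subsection{Stochastic Advection by Lie Transport}

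Throughout the paper we assume that
\begin{equation}\label{noise}
\xi_i\in H\cap W^{2,\infty},\qquad c_i:=\norm{\xi_i}^2_{W^{2,\infty}},\qquad\sum_ic_i<\infty .
\end{equation}
Write $\cL_i=\cL_{\xi_i}$. Since $\xi_i$ is tangent to $\partial\Om$, the Lipschitz functions $\cL_id$ and $\cL_i^2d$ vanish there. Hence
\begin{equation}\label{tangent}
|\cL_id|\leq Cc_i^{1/2}d,\qquad|\cL_i^2d|\leq Cc_id\qquad\text{on }\{d\leq\delta_0\}.
\end{equation}
For $f\in V$ set
\[
B_if=\cL_if+\sum_jf^j\nabla\xi_i^j,\qquad G_if=\cP B_if,\qquad K_if=\cL_if-\cL_f\xi_i,\qquad S_i=2D\xi_i .
\]
Direct calculation gives $B_if=\nabla(\xi_i\cdot f)+(\curl f)\xi_i^\perp$ and $K_if=\nabla^\perp(\xi_i^\perp\cdot f)$. Since $\xi_i^\perp\cdot f\in W^{1,2}_0$, we have $K_if\in H$. It follows that, for $f,g\in V$,
\begin{equation}\label{Gid}
G_if=\cP\big((\curl f)\xi_i^\perp\big)=K_if+\cP S_if,\qquad\curl G_if=\cL_i\curl f,\qquad\inner{G_if}{g}=-\inner{f}{K_ig}.
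\end{equation}
The last identity extends $G_i^2$ to a map $V\to V^*$, by $\inner{G_i^2f}{g}=-\inner{G_if}{K_ig}$.

\begin{lemma}\label{lem noise}
For $f\in V$ and $f\in D(A)$ respectively,
\begin{align}
\inner{G_i^2f}{f}+\norm{G_if}^2&\leq Cc_i\norm{f}^2,\label{noiseH}\\
\inner{G_i^2f}{(A+\lambda)f}+\norm{G_if}_V^2&\leq Cc_i\norm{f}_V\norm{f}_{W^{2,2}}.\label{noiseV}
\end{align}
\end{lemma}

\begin{proof}
The left side of (\ref{noiseH}) equals $\inner{K_if}{S_if}+\norm{\cP S_if}^2$. Its only first order part is $\inner{\cL_if}{S_if}=-\frac12\inner{(\cL_iS_i)f}{f}$, which proves (\ref{noiseH}).

For (\ref{noiseV}) put $z=\curl f$. Then $G_i^2f=\cP((\cL_iz)\xi_i^\perp)$ and $Af=-\cP\nabla^\perp z$, so
\[
\inner{G_i^2f}{Af}+\norm{\curl G_if}^2=\inner{(\cL_iz)\xi_i^\perp}{(I-\cP)\nabla^\perp z}.
\]
As $z-\Gamma\cdot f\in W^{1,2}_0$, the field $\nabla^\perp(z-\Gamma\cdot f)$ lies in $H$. Therefore $\norm{(I-\cP)\nabla^\perp z}\leq\norm{\nabla(\Gamma\cdot f)}\leq C\norm{f}_V$, which bounds this term. The remaining terms are $-\oint\gamma|G_if|^2$, which is controlled by (\ref{trace}), and $\lambda$ times the left side of (\ref{noiseH}).
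\end{proof}

\subsection{Notions of Solution and Main Results}

We understand (\ref{strat})--(\ref{navier}) in the projected It\^o form
\begin{equation}\label{NS}
u_t=u_0+\int_0^tF(u_s)\,ds-\sum_i\int_0^tG_iu_s\,dW^i_s,\qquad F(u):=-\nu Au-\cP\cL_uu+\frac12\sum_iG_i^2u .
\end{equation}

\begin{definition}
A weak solution of (\ref{NS}) is an adapted process with paths in $C([0,T];H)\cap L^2(0,T;V)$ which satisfies (\ref{NS}) in $V^*$. It is a strong solution if its paths lie in $C([0,T];V)\cap L^2(0,T;D(A))$.
\end{definition}

\begin{theorem}\label{thm wp}
Let $\alpha\in C^2(\partial\Om)$, $\nu>0$, and let $u_0:\Omega\to H$ be $\mathcal F_0$-measurable. Then (\ref{NS}) has a unique weak solution $u^\nu$. It depends continuously in probability on $u_0$, and it is continuous in $V$ on $(0,T]$. If $u_0\in V$ almost surely, then $u^\nu$ is a strong solution.
\end{theorem}

The statement on weak solutions is known \cite{Goodair,Goodair3}, but it comes out of the same proof. For the no-slip condition let $V_0=V\cap W^{1,2}_0$. A local strong no-slip solution is an adapted process, defined up to a stopping time $\tau>0$, which has paths in $C([0,\tau];V_0)\cap L^2(0,\tau;W^{2,2})$ and satisfies (\ref{NS}) in $H$ with $-\cP\Delta$ in place of $A$.

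\begin{proposition}\label{prop noslip}
Suppose that some $\xi_i$ is not a rigid motion. Then the data $u_0\in V_0$ which admit a local strong no-slip solution lie in a closed hyperplane of $V_0$. In particular, some $u_0\in C^\infty_{0,\sigma}$ admits no such solution.
\end{proposition}

The hypothesis holds for every non-zero noise if $\Om$ is neither a disc nor a concentric annulus. It also holds for every non-zero noise which vanishes on $\partial\Om$.

We turn to the inviscid limit. For a finite signed measure $\omega$ on $\Om$ and $m\geq0$, let
\begin{equation}\label{Ndef}
N_m^\pm(\omega)=\sup\Big\{\pm\int\varphi\,d\omega-m\int\varphi\ :\ \varphi\in C_0^\infty(\Om),\ 0\leq\varphi\leq1\Big\}.
\end{equation}
If $\omega$ is a function, this equals $\int(\pm\omega-m)_+$. The total variation of $\omega$ is $\norm{\omega}_{TV}=N_0^+(\omega)+N_0^-(\omega)$. We say that $u_0\in H$ is in \emph{Delort's class} if $w_0=\curl u_0$ is the sum of a function in $L^1$ and a finite non-negative measure. In that case $N_m^-(w_0)\to0$ as $m\to\infty$. The opposite sign can be treated in the same way.

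We write $o(1)$ for random variables which tend to zero in probability as $\nu\to0$. A family $(X^\nu)$ is called \emph{bounded in probability} if $\lim_{c\to\infty}\limsup_{\nu\to0}\Prob(X^\nu>c)=0$.

\begin{theorem}\label{thm estimates}
Let $\alpha\in C^2(\partial\Om)$. Let $u_0:\Omega\to H$ be $\mathcal F_0$-measurable, with $w_0$ almost surely a finite measure, and put $w^\nu=\curl u^\nu$.
\begin{enumerate}
\item[(i)] The family $\sup_{t\leq T}\norm{w^\nu_t}_{TV}$ is bounded in probability.
\item[(ii)] If $u_0$ is almost surely in Delort's class, then for every $m\geq0$
\[
\nu\int_0^T\norm{u^\nu_t}_V^2\,dt=o(1),\qquad\sup_{t\leq T}N_m^\pm(w_t^\nu)\leq N_m^\pm(w_0)+o(1).
\]
\item[(iii)] If $w_0\in L^p$ almost surely, with $1\leq p<\infty$, then $\sup_{t\leq T}\norm{w^\nu_t}_p\leq\norm{w_0}_p+o(1)$. If $w_0\in L^\infty$ almost surely, then $\sup_{t\leq T}\norm{w^\nu_t}_\infty$ is bounded in probability.
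\end{enumerate}
\end{theorem}

\begin{definition}
A martingale weak solution of the SALT Euler Equation consists of a filtered probability space, independent Brownian Motions $\tilde W^i$ on it, and an adapted process $\tilde u$ with weakly continuous paths in $H$. We require that $\tilde u_0$ has the law of $u_0$ and that, for every $\phi\in C^\infty_{0,\sigma}$,
\begin{equation}\label{Euler}
\inner{\tilde u_t}{\phi}=\inner{\tilde u_0}{\phi}+\int_0^t\Big(\inner{\tilde u_s\otimes\tilde u_s}{\nabla\phi}+\frac12\sum_i\inner{\tilde u_s}{K_i^2\phi}\Big)ds+\sum_i\int_0^t\inner{\tilde u_s}{K_i\phi}\,d\tilde W^i_s .
\end{equation}
\end{definition}

\begin{theorem}\label{thm limit}
Let $\alpha\in C^2(\partial\Om)$, and let $u_0$ be $\mathcal F_0$-measurable and almost surely in Delort's class.
\begin{enumerate}
\item[(i)] Every sequence of viscosities tending to zero has a subsequence $(\nu_n)$ with the following property. On some probability space there are copies $\tilde u^n$ of $u^{\nu_n}$ and a martingale weak solution $\tilde u$ such that, almost surely, $\tilde u^n_t\rightharpoonup\tilde u_t$ in $H$ uniformly in $t\in[0,T]$.
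\item[(ii)] If $w_0\in L^p$ almost surely, with $1<p\leq\infty$, then the convergence holds in $C([0,T];H)$. Moreover $\sup_t\norm{\curl\tilde u_t}_p<\infty$ almost surely, and (\ref{Euler}) holds for all $\phi\in V\cap C^\infty(\bar\Om)$.
\item[(iii)] If $p=\infty$, solutions with the properties in (ii) are pathwise unique. Such a solution $u$ exists on the original probability space, and $u^\nu\to u$ in probability in $C([0,T];H)$ as $\nu\to0$.
\end{enumerate}
\end{theorem}

The inviscid limit theorem of \cite{Goodair} corresponds to $p=2$, $\alpha=2\kappa$ and $\kappa\geq0$. Part (iii) answers the uniqueness question raised in the conclusion of that paper.

\section{Solutions of the Stochastic Navier-Stokes Equation}\label{sec sns}

\subsection{Weak and Strong Solutions}

\begin{proof}[Proof of Theorem \ref{thm wp}]
We have $\inner{\cL_uu}{u}=0$. By (\ref{noiseH}) and the energy identity (Lemma \ref{lem energy}), every weak solution therefore satisfies
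\begin{equation}\label{energy}
d\norm{u}^2+2\nu\norm{u}_V^2\,dt\leq C\norm{u}^2dt+d\cM,
\end{equation}
where $C$ is independent of $\nu\leq1$.

Next let $u$ and $u'$ solve (\ref{NS}) with additional drift and noise terms, whose differences are $f\,dt$ and $\sum_ig_i\,dW^i$. Put $v=u-u'$. Using (\ref{noiseH}), the bound $|\inner{\cL_vu}{v}|\leq C\norm{u}_V\norm{v}\norm{v}_V$ and Young's Inequality, we obtain
\begin{equation}\label{stab}
d\norm{v}^2+\nu\norm{v}_V^2\,dt\leq C_\nu\Big[(1+\norm{u}_V^2)\norm{v}^2+\norm{f}_{V^*}^2+\sum_i\norm{g_i}^2\Big]dt+d\cM .
\end{equation}
Together with Lemma \ref{lem gronwall}, (\ref{energy}) and (\ref{stab}) give uniqueness. They also give continuous dependence in $C([0,T];H)\cap L^2(0,T;V)$.

Now let $u_0\in V$, and let $u^n$ solve the Galerkin system
\[
du^n=\cP_nF(u^n)\,dt-\sum_i\cP_nG_iu^n\,dW^i,\qquad u_0^n=\cP_nu_0 .
\]
It satisfies (\ref{energy}), so it is global. We apply the It\^o Formula to $\norm{u^n}_V^2$. By (\ref{noiseV}) and the bound $\norm{\cL_ff}\leq C\norm{f}^{1/2}\norm{f}_V\norm{f}_{W^{2,2}}^{1/2}$,
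\[
d\norm{u^n}_V^2+\nu\norm{(A+\lambda)u^n}^2dt\leq C_\nu\big(1+\norm{u^n}^2\norm{u^n}_V^2\big)\norm{u^n}_V^2\,dt+d\cM .
\]
By two applications of Lemma \ref{lem gronwall}, the norms of $u^n$ in $C([0,T];V)\cap L^2(0,T;D(A))$ form a tight sequence of random variables. The Galerkin errors satisfy
\[
\norm{(I-\cP_n)F(u^n)}_{V^*}^2+\sum_i\norm{(I-\cP_n)G_iu^n}^2\leq\lambda_n^{-1}\Big(\norm{F(u^n)}^2+\sum_i\norm{G_iu^n}_V^2\Big),
\]
so their time integrals tend to zero in probability.

By (\ref{stab}), the sequence $(u^n)$ is Cauchy in probability in $C([0,T];H)\cap L^2(0,T;V)$, and its limit $u$ is a weak solution. By lower semicontinuity, $u$ has paths in $L^\infty(0,T;V)\cap L^2(0,T;D(A))$. Then $F(u)\in L^2(0,T;H)$ and $(G_iu)_i\in L^2(0,T;\ell^2(V))$. Lemma \ref{lem energy} for the triple $D(A)\subset V\subset H$ shows that $u$ is continuous in $V$.

For $u_0\in H$, the strong solutions with data $\cP_nu_0$ converge to a weak solution, again by (\ref{energy}) and (\ref{stab}). For almost every $s$ we have $u_s\in V$ almost surely. Restarting at such times and using uniqueness, we obtain continuity in $V$ on $(0,T]$.
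\end{proof}

\subsection{The No-Slip Condition}

The obstruction is a compatibility condition on the noise at the boundary, of the kind known for scalar SPDEs with Dirichlet conditions \cite{Krylov}.

\begin{proof}[Proof of Proposition \ref{prop noslip}]
Let $u$ be a local strong no-slip solution. Let $A_0$ be the no-slip Stokes Operator, so that $D(A_0)=V_0\cap W^{2,2}$ and $D(A_0^{1/2})=V_0$. Let $\Pi_n$ be its spectral projections. The finite dimensional It\^o Formula gives
\begin{align*}
\sum_i\int_0^\tau\norm{A_0^{1/2}\Pi_nG_iu}^2dt={}&\norm{A_0^{1/2}\Pi_nu_\tau}^2-\norm{A_0^{1/2}\Pi_nu_0}^2-2\int_0^\tau\inner{F(u)}{\Pi_nA_0u}\,dt\\
&+2\sum_i\int_0^\tau\inner{G_iu}{\Pi_nA_0u}\,dW^i .
\end{align*}
We have $F(u),A_0u\in L^2(0,\tau;H)$ and $(G_iu)_i\in L^\infty(0,\tau;\ell^2(H))$. So the right side converges in probability to a finite limit. By monotone convergence, $G_iu_t\in V_0$ for almost every $t<\tau$.

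If $h$ is a harmonic polynomial, then $\nabla^\perp h$ is a gradient. For such $t$ it follows that
\[
0=\inner{G_iu_t}{\nabla^\perp h}=-\inner{\curl G_iu_t}{h}=\inner{\curl u_t}{\cL_ih}.
\]
By continuity at $t=0$, we get $\inner{\curl u_0}{\cL_ih}=0$.

It remains to find $h$ for which this functional of $u_0$ is non-zero on $C^\infty_{0,\sigma}$. If there is none, then taking $u_0=\nabla^\perp\psi$ with $\psi\in C_0^\infty$ shows that $\Delta(\cL_ih)=0$ for all $h$. Linear $h$ give $\Delta\xi_i=0$. Quadratic $h$ then show that the trace-free part of $D\xi_i$ vanishes. As $\operatorname{div}\xi_i=0$, the field $\xi_i$ is a rigid motion.
\end{proof}

\section{The Zero Viscosity Limit}\label{sec limit}

We begin with two reductions in the proof of Theorem \ref{thm estimates}. First, $u_0$ is independent of $\mathcal W$ and the solution depends continuously on $u_0$. By conditioning on $u_0$ and using dominated convergence, we may assume that $u_0$ is deterministic.

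Second, we regularise the data. Write $u_0=\nabla^\perp\psi_0+h_0$ and put $u_0^\varepsilon=\nabla^\perp e^{\varepsilon\Delta}\psi_0+h_0$, where $e^{\varepsilon\Delta}$ is the Dirichlet heat semigroup. These data are smooth on $\bar\Om$. They satisfy $\norm{u_0^\varepsilon}\leq\norm{u_0}$ and converge to $u_0$ in $H$. Their vorticity is $w_0^\varepsilon=e^{\varepsilon\Delta}w_0$, and the semigroup is sub-Markovian, so
\[
N_m^\pm(w_0^\varepsilon)\leq N_m^\pm(w_0),\qquad\norm{w_0^\varepsilon}_p\leq\norm{w_0}_p .
\]
Every quantity estimated in Theorem \ref{thm estimates} is lower semicontinuous on $C([0,T];H)\cap L^2(0,T;V)$; for $N_m^\pm$ this follows from (\ref{Ndef}). By continuous dependence at fixed $\nu$, it suffices to prove the theorem for the data $u_0^\varepsilon$, uniformly in $0<\varepsilon\leq\nu$.

In Subsections \ref{sub smoothing}--\ref{sub Lp}, $u$ is the strong solution with datum $u_0^\varepsilon$ and $w=\curl u$. We assume $\nu\leq1\wedge T^{-1}$, and all limits as $\nu\to0$ are uniform in $\varepsilon$. For $R>1+\norm{u_0}+\norm{w_0}_{TV}$ define
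\[
\tau=T\wedge\inf\Big\{t:\norm{u_t}^2+\nu\int_0^t\norm{u_s}_V^2\,ds\geq R^2\Big\},\qquad\cD_t=\nu\int_0^t\norm{w_s}^2ds .
\]
By (\ref{energy}) and Lemma \ref{lem gronwall}, $\Prob(\tau<T)\to0$ as $R\to\infty$, uniformly in $\nu$ and $\varepsilon$. We may therefore fix $R$ and work up to $\tau$. Constants may depend on $R$, $T$, $\Om$, $\alpha$ and $\sum_ic_i$, but not on $\nu$ or $\varepsilon$ unless indicated. In particular $\cD_\tau\leq C$.

\subsection{Estimates at the Viscous Scale}\label{sub smoothing}

Taking the curl of (\ref{NS}) and using (\ref{Gid}), we find that
\begin{equation}\label{vort}
dw=\Big(\nu\Delta w-\cL_uw+\frac12\sum_i\cL_i^2w\Big)dt-\sum_i\cL_iw\,dW^i
\end{equation}
in distributions. For almost every $t$, the trace of $w$ is $g:=\gamma u\cdot\iota$. We first need a qualitative fact. Its proof uses a lifting of the boundary condition similar to that of \cite{MR}.

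\begin{lemma}\label{lem cont}
Almost surely, $u$ is continuous on $[0,T]\times\bar\Om$.
\end{lemma}

\begin{proof}
Put $v=\Gamma\cdot u$ and $z=w-v$. Then $z\in W_0^{1,2}$ for almost every $t$, and $z$ solves (\ref{gen}) with
\begin{align*}
f&=\nu\Delta v-\cL_uv+\tfrac12\textstyle\sum_i\cL_i^2v-\Gamma\cdot F(u),\\
h_i&=\cL_iv-\Gamma\cdot G_iu=(\cL_i\Gamma)\cdot u+\Gamma\cdot(\cL_u\xi_i-\cP S_iu).
\end{align*}
Almost surely $f\in L^2(0,T;L^2)$, and $\sum_i\norm{h_i}_4^2\leq C\norm{u}_V^2$.

Let $\Phi_n(0)=\Phi_n'(0)=0$ and $\Phi_n''(x)=12(x^2\wedge n^2)$. Then $\Phi_n(x)\uparrow x^4$, and uniformly in $n$
\[
|\Phi_n'|\leq C\Phi_n^{3/4},\qquad\Phi_n''\leq C\Phi_n^{1/2},\qquad(\Phi_n')^2\leq C\Phi_n\Phi_n'' .
\]
Set $Y=\Phi_n(z)^{1/2}$, so that $\norm{\nabla Y}^2\leq C\int\Phi_n''(z)|\nabla z|^2$. The forcing terms in Lemma \ref{lem ito}, applied with $\varphi=1$, satisfy
\begin{gather*}
\int|\Phi_n'(z)f|\leq C\norm{Y}_3^{3/2}\norm{f}\leq C\norm{Y}\norm{\nabla Y}^{1/2}\norm{f},\\
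\sum_i\int\Phi_n''(z)\big(h_i\cL_iz+\tfrac12h_i^2\big)\leq\frac\nu2\int\Phi_n''(z)|\nabla z|^2+C_\nu\norm{Y}\norm{u}_V^2 .
\end{gather*}
By Young's Inequality,
\[
d\norm{Y}^2\leq C_\nu\big(1+\norm{f}^2+\norm{u}_V^2\big)\big(1+\norm{Y}^2\big)dt+d\cM .
\]
Lemma \ref{lem gronwall} and monotone convergence in $n$ give $\sup_t\norm{z_t}_4<\infty$ almost surely. By (\ref{divcurl}), $u$ is bounded in $W^{1,4}$. It is also continuous in $L^2$, and the claim follows by interpolation.
\end{proof}

The next lemma combines the maximum principle, used for this problem in \cite{CMR,LNP}, with the argument of Nash \cite{Nash}. It holds pathwise, so $k$, $s$ and $t$ may be random.

\begin{lemma}\label{lem trunc}
Almost surely, the following holds for all $k\geq0$ and $0\leq s<t\leq T$ such that $|g|\leq k$ on $[s,t]\times\partial\Om$. With $y=(|w|-k)_+$,
\begin{gather}
\norm{y_t}_p\leq\norm{y_s}_p\quad(1\leq p\leq\infty),\qquad\norm{y_t}^2+2\nu\int_s^t\norm{\nabla y}^2\leq\norm{y_s}^2,\label{mono}\\
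\norm{y_t}\leq C\big(\nu(t-s)\big)^{-1/2}\norm{y_s}_1,\qquad\norm{y_t}_4\leq C\big(\nu(t-s)\big)^{-1/4}\norm{y_s}.\label{nash}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi\in C^2$ be convex, vanish on $[-k,k]$ and have bounded second derivative. Lemma \ref{lem ito} with $\varphi=1$ gives
\[
\int\Phi(w_t)+\nu\int_s^t\!\!\int\Phi''(w)|\nabla w|^2=\int\Phi(w_s).
\]
Monotone approximation by a countable family of such $\Phi$ gives (\ref{mono}). It also gives $\norm{y_t^2}^2+3\nu\int_s^t\norm{\nabla(y^2)}^2\leq\norm{y_s^2}^2$. Taking $s=0$ and $k$ large, we see from (\ref{mono}) and Lemma \ref{lem cont} that $w$ is bounded, so all these quantities are finite.

Let $f$ be $y$ or $y^2$. Nash's Inequality $\norm{f}^4\leq C\norm{f}_1^2\norm{\nabla f}^2$ and (\ref{mono}) show that the non-increasing function $X=\norm{f}^2$ satisfies $X'\leq-c\nu X^2/\norm{f_s}_1^2$ almost everywhere on $[s,t]$. Integrating this gives (\ref{nash}).
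\end{proof}

Since $w$ is bounded and continuous in $L^2$, it is continuous in $L^p$ for every $p<\infty$.

\begin{lemma}\label{lem smooth}
For $0<t\leq\tau$ we have $\norm{u_t}_\infty\leq C(\nu t)^{-1/2}$ and $\norm{w_t}_4\leq C(\nu t)^{-3/4}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem cont}, $U=\sup_{t\leq\tau}(\nu t)^{1/2}\norm{u_t}_\infty$ is finite. Fix $t\leq\tau$ and put $l=(\nu t)^{1/2}\leq1$. On $[t/4,t]$ we have $|g|\leq k:=CU/l$. Since $\cD_\tau\leq C$, there is $s\in[t/4,t/2]$ with $\norm{w_s}\leq C/l$. By (\ref{nash}),
\[
\norm{w_t}_4\leq Ck+Cl^{-3/2}\leq C(U+1)l^{-3/2}.
\]
The Gagliardo-Nirenberg Inequality $\norm{u}_\infty\leq C\norm{u}^{1/3}\norm{u}_{W^{1,4}}^{2/3}$ and (\ref{divcurl}) now give $U\leq C(U+1)^{2/3}$. Hence $U\leq C$.
\end{proof}

We also record a bound on time increments. For $\phi\in C^\infty_{0,\sigma}$, the drift of $\inner{u}{\phi}$ is
\[
\nu\inner{u}{\Delta\phi}+\inner{u\otimes u}{\nabla\phi}+\frac12\sum_i\inner{u}{K_i^2\phi},
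\]
and its noise coefficients are $\inner{u}{K_i\phi}$. Up to $\tau$ the drift is bounded by $C_\phi$, and so is the $\ell^2$ norm of the noise coefficients. By the Burkholder-Davis-Gundy Inequality,
\begin{equation}\label{incr}
\E\sup_{s\leq t'\leq t}|\inner{u_{t'\wedge\tau}-u_{s\wedge\tau}}{\phi}|^4\leq C_\phi(t-s)^2 .
\end{equation}
This estimate holds for every weak solution.

\subsection{Creation of Vorticity at the Wall}

In this subsection, either $\beta(x)=(\pm x-m)_+$ with $m\geq0$ and $\Lambda=k$, or $\beta(x)=|x|^p$ with $1<p<\infty$ and $\Lambda=k^p$. In both cases $\beta\leq\Lambda$ on $[-k,k]$.

\begin{lemma}\label{lem flux}
Let $0<s\leq T/2$, $k\geq1$ and $0<\delta\leq\delta_0$ be deterministic, and let $\sigma\leq\tau$ be a stopping time. Suppose that $|g|\leq k$ at all times in $[s,2s\wedge\sigma]$. Put $l=(\nu s)^{1/2}$ and $Z=\norm{(|w_s|-k)_+}$. There is a random variable $\cR\geq0$ with $\E\cR\leq C\Lambda\delta$ such that, for $s\leq t\leq2s\wedge\sigma$,
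\begin{equation}\label{flux}
\int\beta(w_t)\leq\int\beta(w_s)+\frac{2\nu}\delta\int_s^t\!\oint\beta(g)+C\Lambda s^2\Big(\frac{\delta^3Z^2}{l^3}+\frac{\delta^{11/4}k^2}{l^2}\Big)+\cR .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the weighted identity.} Split $\beta=\beta_0+\beta_1$, where $\beta_0=\beta\wedge\Lambda$ is bounded and $\beta_1=(\beta-\Lambda)_+$ is convex and vanishes on $[-k,k]$. Let $\varphi=1-(1-d/\delta)_+^2\in W^{2,\infty}$, and define
\[
I_t=\int\beta(w_t)\varphi+\int\beta_1(w_t)(1-\varphi)=\int\beta(w_t)-\int\beta_0(w_t)(1-\varphi).
\]
Then $|I_t-\int\beta(w_t)|\leq C\Lambda\delta$.

Lemma \ref{lem ito} applies to both terms of $I$, because $\varphi$ vanishes on $\partial\Om$ and $\beta_1$ vanishes on the range of $g$. We discard the terms containing second derivatives of $\beta$ and $\beta_1$, which have the favourable sign. We then integrate $-\nu\int\nabla\beta_0(w)\cdot\nabla\varphi$ by parts, using $\partial_{\mathbf n}\varphi=-2/\delta$. This gives
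\begin{equation}\label{dI}
dI\leq\Big[\frac{2\nu}\delta\oint\beta(g)+\int\beta_0(w)\Big(\cL_u\varphi+\nu\Delta\varphi+\frac12\sum_i\cL_i^2\varphi\Big)\Big]dt+\sum_i\Big(\int\beta_0(w)\cL_i\varphi\Big)dW^i .
\end{equation}
To justify this when $\beta$ is Lipschitz, approximate $\beta$ and $\beta_1$ uniformly by smooth convex functions, with the approximations of $\beta_1$ vanishing on $[-k,k]$. The limit can be taken because (\ref{dI}) contains no derivative of these functions. For $\beta=|x|^p$, first continue $\beta$ affinely outside $[-n,n]$, where $n\geq k$, and then let $n\to\infty$. This does not change $\beta_0$.

\emph{Step 2: the noise.} By (\ref{tangent}), $|\cL_i\varphi|^2+|\cL_i^2\varphi|\leq Cc_i$, and these functions vanish outside $\{d<\delta\}$. So the terms of (\ref{dI}) involving the $\xi_i$ contribute at most $C\Lambda\delta$ in expectation, uniformly in $t$. We put them into $\cR$, together with the difference between $I$ and $\int\beta(w)$.

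\emph{Step 3: the normal velocity.} On $\{d<\delta\}$, since $\delta|\Delta d|\leq\frac12$,
\[
\cL_u\varphi+\nu\Delta\varphi=\frac2\delta\Big(1-\frac d\delta\Big)(u\cdot\nabla d+\nu\Delta d)-\frac{2\nu}{\delta^2}\leq\frac2\delta|u\cdot\nabla d|-\frac\nu{\delta^2}\leq\frac{(u\cdot\nabla d)^2}{\nu}.
\]
Let $y=(|w|-k)_+$, and let $\psi\in W_0^{1,2}$ solve $\Delta\psi=y\operatorname{sign}w$. Put $u'=\nabla^\perp\psi$ and $u''=u-u'$. Then $|\curl u''|\leq k$, and the harmonic part of $u''$ is that of $u$. Since $y\in W_0^{1,2}$ for almost every time, elliptic regularity gives
\[
\norm{u'}_{W^{1,2}}\leq C\norm{y},\qquad\norm{u'}_{W^{2,2}}\leq C\norm{\nabla y},\qquad\norm{u''}_{W^{1,8}}\leq Ck .
\]
Both $u'\cdot\nabla d$ and $u''\cdot\nabla d$ vanish on $\partial\Om$. We apply the second inequality of (\ref{trace}) to each. We then use the first inequality of (\ref{trace}) for $u'$ and H\"older's Inequality for $u''$. The result is
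\[
\int_{\{d<\delta\}}(u\cdot\nabla d)^2\leq C\delta^3\norm{y}\norm{\nabla y}+C\delta^{11/4}k^2 .
\]
By (\ref{mono}), $\int_s^t\norm{y}\norm{\nabla y}\leq Z^2(s/\nu)^{1/2}$. Since $0\leq\beta_0\leq\Lambda$, the terms $\cL_u\varphi+\nu\Delta\varphi$ in (\ref{dI}) contribute at most
\[
C\Lambda\big(\delta^3Z^2s^{1/2}\nu^{-3/2}+\delta^{11/4}k^2s\nu^{-1}\big).
\]
Substituting $\nu=l^2/s$ gives (\ref{flux}).
\end{proof}

\begin{proposition}\label{prop wall}
Let $M=\sup_{t\leq\tau}\norm{w_t}_1$. For fixed $m\geq0$ and $\theta\geq1$, and for $\nu$ small enough,
\begin{equation}\label{wall}
N_m^\pm(w_t)\leq N_m^\pm(w_0)+Ct^{1/4}\Big(\frac{1+M}\theta+\theta^3\cD_\tau\Big)+o(1),\qquad0\leq t\leq\tau .
\end{equation}
The constant $C$ is independent of $\theta$ and $m$, and the term $o(1)$ is independent of $t$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem flux} with $\sigma=\tau$ for each $s=2^{-j}T$, $j\geq1$, taking
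\[
\Lambda=k=C_1/l,\qquad\delta=\theta\nu s^{3/4}=\theta l^2s^{-1/4}.
\]
By Lemma \ref{lem smooth}, we can choose $C_1\geq1$ so that $|g|\leq k$ on $[s/2,2s\wedge\tau]$. For small $\nu$ we have $\delta\leq\delta_0$ for every $j$. If $s\leq\tau$, then (\ref{mono}) gives $Z^2\leq\frac2s\int_{s/2}^s\norm{w}^2$, that is, $l^2Z^2\leq2\cD_\tau$.

Using also (\ref{L1trace}), the four error terms in (\ref{flux}) satisfy
\begin{align*}
\frac{2\nu}\delta\int_s^t\!\oint\beta(g)&\leq Cs^{1/4}\frac{1+M}\theta,&
\frac{\Lambda s^2\delta^3Z^2}{l^3}&=C_1\theta^3s^{5/4}l^2Z^2\leq C\theta^3s^{1/4}\cD_\tau,\\
\frac{\Lambda s^2\delta^{11/4}k^2}{l^2}&=C_1^3\theta^{11/4}l^{1/2}s^{21/16}\leq C\theta^3\nu^{1/4}s^{1/4},&
\E\cR&\leq C\theta\nu^{1/2}s^{1/4}.
\end{align*}
We sum over the dyadic times $s<t$, and use that $N_m^\pm(w_s)\to N_m^\pm(w_0^\varepsilon)\leq N_m^\pm(w_0)$ as $s\to0$. The last two error terms, summed over all $j$, have expectation at most $C\theta^3\nu^{1/4}$.
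\end{proof}

\begin{proof}[Proof of Theorem \ref{thm estimates} (i)]
Add the two inequalities (\ref{wall}) with $m=0$, and choose $\theta$ so that the coefficient of $M$ on the right is at most $\frac12$. Since $M$ is finite and $\cD_\tau\leq C$, we obtain
\begin{equation}\label{Mbound}
M\leq C+o(1).
\end{equation}
This proves the assertion.
\end{proof}

Inserting (\ref{Mbound}) into (\ref{wall}) with $\theta=1$ shows that little vorticity is created at early times:
\begin{equation}\label{early}
N_m^\pm(w_t)\leq N_m^\pm(w_0)+Ct^{1/4}+o(1),\qquad t\leq\tau .
\end{equation}

\subsection{Absence of Anomalous Dissipation}

In this subsection $u_0$ is in Delort's class. We fix $\eta>0$ and put $y=(|w|-\eta/\nu)_+$.

\begin{lemma}\label{lem conc}
Let $\mu>0$ and $0<s\leq T/2$. There is a random variable $X_s$ with $\E X_s\leq C_\mu s^{1/2}$ such that, on $\{\tau=T\}$,
\[
\inf_{s\leq t\leq2s}\norm{y_t}_1\leq4\mu+Cs^{1/4}+X_s+o(1).
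\]
\end{lemma}

\begin{proof}
\emph{Step 1: little vorticity is near the wall.} Choose $m$ with $N_m^-(w_0)\leq\mu$. Choose $\zeta_0\in C_0^\infty(\Om)$ with $|\zeta_0|\leq1$ and $\int\zeta_0\,dw_0\geq\norm{w_0}_{TV}-\mu$. Let $\zeta\in C_0^\infty(\Om)$ satisfy $0\leq\zeta\leq1$ and equal $1$ on the support of $\zeta_0$. Put
\[
X_s=\sup_{t\leq2s\wedge\tau}|\inner{u_t-u_0^\varepsilon}{\nabla^\perp\zeta_0}|.
\]
By (\ref{incr}), $\E X_s\leq C_\mu s^{1/2}$. For $t\leq2s$, (\ref{early}) gives
\begin{equation}\label{nearwall}
\int(1-\zeta)|w_t|\leq\norm{w_t}_1-\int\zeta_0w_t\leq\mu+Cs^{1/4}+X_s+o(1).
\end{equation}

\emph{Step 2: $y$ is essentially carried by boundedly many small squares.} Let $k=C_1(\nu s)^{-1/2}$ as in the proof of Proposition \ref{prop wall}. Let $v=(|w|-k)_+$, extended by zero to $\R^2$. As in that proof, $\norm{v_s}^2\leq C/(\nu s)$. By (\ref{mono}) there is a time $t\in[s,2s]$ at which $v\in W^{1,2}(\R^2)$ and $\norm{\nabla v}\leq C/(\nu s)$. We work at this time. For small $\nu$ we have $k\leq\eta/(2\nu)$, and so $y\leq(v-\eta/(2\nu))_+$.

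Tile the plane by squares $Q$ of side $r=\varrho\sqrt\nu$, where $\varrho>0$ is to be chosen. Call $Q$ \emph{heavy} if the mean $v_Q$ exceeds $\eta/(4\nu)$, and \emph{light} otherwise. On a light square,
\[
y\leq\Big(|v-v_Q|-\frac\eta{4\nu}\Big)_+\leq\frac\nu\eta|v-v_Q|^2 .
\]
By Poincar\'e's Inequality, the light squares contribute at most $C\nu r^2\norm{\nabla v}^2/\eta\leq C\varrho^2/(\eta s^2)$ to $\norm{y}_1$. We fix $\varrho$, independent of $\nu$, so that this is at most $\mu$. The number $J$ of heavy squares is at most $4M/(\eta\varrho^2)$, which is bounded in probability.

\emph{Step 3: the heavy squares carry little vorticity.} We use Delort's logarithmic cutoff. For a heavy square with centre $x_Q$, let $\chi_Q$ equal $1$ where $|x-x_Q|\leq r$, vanish where $|x-x_Q|\geq\sqrt r$, and be affine in $\log|x-x_Q|$ in between. Then $\chi=\max_Q\chi_Q$ satisfies
\[
\norm{\nabla\chi}^2\leq\frac{CJ}{|\log r|}=o(1),\qquad|\operatorname{supp}\chi|\leq CJr=o(1).
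\]
Since $|w|=w+2(-w)_+$, the heavy squares contribute at most
\[
\int\chi|w|\leq\int(1-\zeta)|w|-\inner{u}{\nabla^\perp(\zeta\chi)}+2m|\operatorname{supp}\chi|+2N_m^-(w).
\]
The first term is bounded by (\ref{nearwall}). The second and third are $o(1)$, because $\norm{u}\leq R$. By (\ref{early}), the last is at most $2\mu+Cs^{1/4}+o(1)$. Adding the contribution of the light squares completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm estimates} (ii)]
We first treat an initial time interval, following the idea of \cite{DRP}. For $\phi\in C^\infty_{0,\sigma}$ and any $f\in H$ we have
\[
\norm{u_0^\varepsilon}^2-\norm{f}^2\leq\norm{u_0^\varepsilon-\phi}^2+2\inner{u_0^\varepsilon-f}{\phi}.
\]
Take $f=u_{s_0\wedge\tau}$. Then (\ref{energy}) and (\ref{incr}) give
\[
\E\cD_{s_0\wedge\tau}\leq C\norm{u_0^\varepsilon-\phi}^2+C_\phi s_0^{1/2}.
\]
Since $C^\infty_{0,\sigma}$ is dense in $H$, it follows that
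\begin{equation}\label{initial}
\lim_{s_0\to0}\limsup_{\nu\to0}\E\cD_{s_0\wedge\tau}=0 .
\end{equation}

Now work on $\{\tau=T\}$ and let $s\leq s_0/4$. By Lemma \ref{lem smooth}, $|g|\leq\eta/\nu$ on $[s,T]$ once $\nu$ is small. So for $t\geq s_0$, (\ref{nash}) gives
\[
\nu\norm{y_t}^2\leq\frac C{s_0}\inf_{s\leq t'\leq2s}\norm{y_{t'}}_1^2 .
\]
We also have $w^2\leq2y^2+2(\eta/\nu)|w|$ pointwise. Hence Lemma \ref{lem conc} yields
\[
\cD_T\leq\cD_{s_0}+2\eta TM+\frac{CT}{s_0}\big(4\mu+Cs^{1/4}+X_s+o(1)\big)^2 .
\]
Choose $s_0$, $\eta$, $\mu$ and $s$ small, in this order, and then let $\nu\to0$. By (\ref{initial}) and (\ref{Mbound}), we obtain $\cD_T1_{\{\tau=T\}}=o(1)$. With (\ref{divcurl}) this proves the first assertion.

On $\{\tau=T\}$, (\ref{wall}) now reads $\sup_tN_m^\pm(w_t)\leq N_m^\pm(w_0)+C/\theta+o(1)$. Since $\theta$ is arbitrary, the second assertion follows.
\end{proof}

\subsection{Integrable Vorticity}\label{sub Lp}

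\begin{proof}[Proof of Theorem \ref{thm estimates} (iii)]
The case $p=1$ follows from (ii). Let $1<p<\infty$. Take $R>1+\norm{w_0}_p$ and $\sigma=\tau\wedge\inf\{t:\norm{w_t}_p\geq R\}$. Choose $q\in(1,2)$ with $q\leq p$ such that
\[
b:=\frac{3(2-q)}{4-q}\qquad\text{satisfies}\qquad bp<2,\qquad b(p+2)<3 .
\]
If $p<2$, the choice $q=p$ works, because $4-p^2<4-p$. If $p\geq2$, any $q$ close enough to $2$ works.

The H\"older, Sobolev and Gagliardo-Nirenberg Inequalities give
\[
\norm{w}+\norm{u}_\infty\leq C\norm{u}_{W^{1,q}}^{1-2b/3}\norm{u}_{W^{1,4}}^{2b/3}.
\]
By Lemma \ref{lem smooth}, this is at most $C(\nu t)^{-b/2}$ at times $t\leq\sigma$. The trace theorem gives $\oint|g|^p\leq C$ at these times.

We apply Lemma \ref{lem flux} with $\beta=|x|^p$, $k=Cl^{-b}$ and $\delta=\delta_0l^{2-\mu}$, noting that $Z\leq Cl^{-b}$. The error terms in (\ref{flux}), with $\cR$ replaced by its expectation, are bounded by a constant times
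\[
l^\mu+l^{3-3\mu-b(p+2)}+l^{7/2-11\mu/4-b(p+2)}+l^{2-\mu-bp}.
\]
For small $\mu>0$ all four exponents are positive. Summing over $s=2^{-j}T$, we get $\sup_{t\leq\sigma}\norm{w_t}_p^p\leq\norm{w_0}_p^p+o(1)$. By the continuity of $\norm{w_t}_p$, this implies $\Prob(\sigma<\tau)\to0$, which proves the claim.

For $p=\infty$, (\ref{mono}) gives $\norm{w_t}_\infty\leq\norm{w_0}_\infty\vee\sup|g|$. Moreover $\sup|g|\leq C\sup_t(\norm{w_t}_4+\norm{u_t})$, which is bounded in probability by the case $p=4$.
\end{proof}

\subsection{Tightness and Passage to the Stochastic Euler Equation}

We return to the solutions $u^\nu$ with the original, possibly random, datum $u_0$.

\begin{proof}[Proof of Theorem \ref{thm limit} (i) and (ii)]
\emph{Tightness.} The family $\sup_t\norm{u_t^\nu}$ is bounded in probability by (\ref{energy}). By (\ref{incr}) and Kolmogorov's criterion, $\inner{u^\nu}{\phi}$ is tight in $C([0,T])$ for each $\phi$ in a countable subset of $C^\infty_{0,\sigma}$ which is dense in $H$. Balls of $H$ are compact in $W^{-1,2}$, and on them the topology of $W^{-1,2}$ is the weak topology of $H$. By the Arzel\`a-Ascoli Theorem, $u^\nu$ is tight in $C([0,T];W^{-1,2})$.

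We apply Skorokhod's Theorem to $(u^\nu,\mathcal W)$ jointly with the following Borel functions of $u^\nu$, which take values in the compact space $[0,\infty]$:
\[
\sup_t\norm{u_t^\nu},\qquad\sup_t\norm{w_t^\nu}_{TV},\qquad\sup_t\norm{w_t^\nu}_p,\qquad Y_m^\nu=\sup_tN_m^-(w_t^\nu)\quad(m\in\mathbb N).
\]
The third is needed only for (ii). Along a subsequence we obtain copies $(\tilde u^n,\tilde{\mathcal W}^n)$ which converge almost surely to some $(\tilde u,\tilde{\mathcal W})$, and along which all these functions converge. By (\ref{energy}) and Theorem \ref{thm estimates}, the first two limits are almost surely finite, and so is the third under the hypothesis of (ii). In particular $\tilde u$ is weakly continuous in $H$, and $\tilde u^n_t\rightharpoonup\tilde u_t$ uniformly in $t$.

The limits $Y_m$ of the $Y_m^\nu$ are non-increasing in $m$. By Theorem \ref{thm estimates} (ii), $\Prob(Y_m>2\mu)\leq\Prob(N_m^-(w_0)>\mu)$ for every $\mu>0$. Hence $Y_m\to0$ almost surely.

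\emph{Identification of the limit.} The increments of $\tilde{\mathcal W}^n$ after time $t$ are independent of $(\tilde u^n,\tilde{\mathcal W}^n)$ up to time $t$, and this property passes to the limit. So the $\tilde W^i$ are independent Brownian Motions for the augmented filtration of $(\tilde u,\tilde{\mathcal W})$. By equality of laws, $\tilde u^n$ solves (\ref{NS}) with noise $\tilde{\mathcal W}^n$.

Fix $\phi\in C^\infty_{0,\sigma}$. Almost surely, the hypotheses of Lemma \ref{lem delort} hold for $(\tilde u^n_t)$ at every $t>0$, after discarding finitely many $n$. Therefore $\inner{\tilde u^n_t\otimes\tilde u^n_t}{\nabla\phi}$ converges to $\inner{\tilde u_t\otimes\tilde u_t}{\nabla\phi}$, and the time integrals converge by dominated convergence. The viscous term $\nu_n\inner{\tilde u^n}{\Delta\phi}$ tends to zero. The It\^o correction is linear in $\tilde u^n$ and converges by dominated convergence.

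Finally, $(\inner{\tilde u^n}{K_i\phi})_i$ converges almost surely in $L^2(0,T;\ell^2)$, so Lemma \ref{lem int} applies to the stochastic integral. We obtain (\ref{Euler}) for almost every $t$, and then for every $t$ by continuity. This proves (i).

Under the hypothesis of (ii), the $\tilde u^n$ are almost surely eventually bounded in $L^\infty(0,T;W^{1,p\wedge2})$. Since $W^{1,p\wedge2}$ embeds compactly in $L^2$, they converge in $C([0,T];H)$. The bound on $\curl\tilde u$ follows by lower semicontinuity. We can now pass to the limit in the quadratic term for any $\phi\in V\cap C^\infty(\bar\Om)$. The viscous term is $\nu_n\int_0^ta(\tilde u^n,\phi)\,ds$, which tends to zero in probability by (\ref{energy}) and the Cauchy-Schwarz Inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm limit} (iii)]
We adapt the argument of Yudovich \cite{Yudovich}. Let $u$ and $u'$ be two solutions as in (ii), with $p=\infty$ and with the same datum and noise. Their paths are bounded in $V$, and smooth fields are dense in $V$. So they satisfy (\ref{NS}) with $\nu=0$ in $V^*$.

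Stop them when their energies or the $L^\infty$ norms of their vorticities first exceed $R$. Before this time, $v=u-u'$ satisfies $\norm{v}_\infty\leq C$, and $\norm{\nabla u}_q\leq Cq$ for all $q\geq2$. Hence
\[
|\inner{\cL_vu}{v}|\leq Cq\norm{v}^{2-2/q}.
\]
Let $X=c\norm{v}^2$, with $c$ so small that $X\leq e^{-3}$, and choose $q=\log(1/X)$. Lemma \ref{lem energy} and (\ref{noiseH}) give
\[
dX\leq CX\log(1/X)\,dt+d\cM .
\]
For $0<\mu<e^{-3}$, the function $\Psi_\mu(x)=-\log\log\frac1{x+\mu}$ is increasing and concave on $[0,e^{-3}]$, and $x\log(1/x)\Psi_\mu'(x)\leq1$ there. The It\^o Formula therefore gives
\[
\E\big[\Psi_\mu(X_t)-\Psi_\mu(0)\big]\leq Ct
\]
for the stopped process. The quantity in brackets is non-negative, and on $\{X_t>0\}$ it tends to infinity as $\mu\to0$. By Fatou's Lemma, $X_t=0$ almost surely. Letting $R\to\infty$ proves uniqueness.

Now apply the preceding proof to the triples $(u^{\nu_n},u^{\nu_n'},\mathcal W)$, for any two sequences of viscosities tending to zero. Every limit point consists of two solutions with the same datum and noise, so its two components coincide. By Lemma \ref{lem GK}, $u^\nu$ converges in probability in $C([0,T];H)$. Its limit satisfies (\ref{Euler}) by the same passage to the limit as before.
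\end{proof}

\section{Conclusion}\label{sec conclusion}

\begin{itemize}
\item Where is the sign of the vorticity used?
\end{itemize}
It is used only in Step 3 of Lemma \ref{lem conc} and in Lemma \ref{lem delort}. The $L^1$ bound holds for every finite measure. For sheets of mixed sign we do not show that the limit solves the Euler Equation. To our knowledge the existence of inviscid limits solving the equation for all such data is open even on the torus without noise.

\begin{itemize}
\item What is not proved here?
\end{itemize}
In Delort's class the test functions in (\ref{Euler}) are compactly supported, and we do not exclude concentration of the limiting vorticity on $\partial\Om$. The friction is independent of $\nu$, and we do not prove strong convergence of the vorticity. In these last two respects \cite{Demmel} gives more for deterministic flows with $p>1$. Finally, we treat only SALT noise, and not the abstract class of noise for which \cite{Goodair} also constructs strong solutions.

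\section{Appendix}\label{sec appendix}

\subsection{An It\^o Formula up to the Boundary}

\begin{lemma}\label{lem ito}
Let $u$ be a strong solution of (\ref{NS}). Let $z$ be adapted, with paths in $C([0,T];L^2)\cap L^2(0,T;W^{1,2})$, and suppose that
\begin{equation}\label{gen}
dz=\Big(\nu\Delta z-\cL_uz+\frac12\sum_i\cL_i^2z+f\Big)dt-\sum_i(\cL_iz+h_i)\,dW^i
\end{equation}
in distributions. Here $f$ and $(h_i)$ are progressively measurable, with paths in $L^2(0,T;L^2)$ and $L^2(0,T;\ell^2(L^2))$. Let $\Phi\in C^2(\R)$ have bounded second derivative, and let $\varphi\in W^{2,\infty}(\Om)$. Then almost surely, on every time interval on which $\Phi'(z)\varphi\in W_0^{1,2}$ for almost all times,
\begin{align*}
d\int\Phi(z)\varphi={}&\int\Big[\Phi(z)\Big(\cL_u\varphi+\frac12\sum_i\cL_i^2\varphi\Big)-\nu\nabla\Phi(z)\cdot\nabla\varphi-\nu\Phi''(z)|\nabla z|^2\varphi\Big]dt\\
&+\int\varphi\Big[\Phi'(z)f+\Phi''(z)\sum_i\Big(h_i\cL_iz+\frac12h_i^2\Big)\Big]dt+\sum_i\int\big[\Phi(z)\cL_i\varphi-\varphi\Phi'(z)h_i\big]dW^i .
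\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ has compact support. Mollify (\ref{gen}) in space, apply the scalar It\^o Formula at each point, and integrate against $\varphi$. The drift of $z$ lies in $L^2(0,T;W^{-1,2})$ and its noise coefficients lie in $L^2(0,T;\ell^2(L^2))$, so the mollification can be removed. The stated form follows on integrating by parts, using
\[
-\frac12\int\cL_iz\,\cL_i\big(\Phi'(z)\varphi\big)+\frac12\int\Phi''(z)(\cL_iz)^2\varphi=\frac12\int\Phi(z)\cL_i^2\varphi .
\]

In general, apply this to $\varphi\chi_n$, where $\chi_n=\chi(nd)$ and $\chi$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. By (\ref{tangent}), $|\cL_i\chi_n|^2+|\cL_i^2\chi_n|\leq Cc_i$. So all the terms involving the $\xi_i$ converge. Along a subsequence, the stochastic integrals converge almost surely and uniformly on $[0,T]$.

The remaining terms in which a derivative falls on $\chi_n$ are bounded by the integral over $\{d<1/n\}$ of
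\[
C(1+z^2)\frac{|u\cdot\nabla d|}d+C|\nabla z|\frac{|\Phi'(z)\varphi|}d .
\]
We have $z^2\in L^2(0,T;L^2)$ by Ladyzhenskaya's Inequality. By Hardy's Inequality, the displayed function is integrable in space and time near $\partial\Om$ on the given interval. Hence these terms tend to zero pathwise.
\end{proof}

\subsection{Useful Results}

\begin{lemma}\label{lem gronwall}
Let $X\geq0$ be a continuous semimartingale. Let $Y,f,h\geq0$ be progressively measurable and pathwise integrable, with $dX+Y\,dt\leq(fX+h)\,dt+d\cM$. Then for all $c,c'>0$,
\[
\Prob\Big(\sup_{t\leq T}X_t+\int_0^TY>2c\,e^{\int_0^Tf}\Big)\leq\frac{c'}c+\Prob\Big(X_0+\int_0^Th>c'\Big).
\]
\end{lemma}

\begin{proof}
Put $E_t=\exp(-\int_0^tf)$. Then $E_tX_t+\int_0^tEY\leq X_0+\int_0^th+\int_0^tE\,d\cM$. Until $X_0+\int_0^th$ exceeds $c'$, the left side is dominated by the non-negative local martingale $c'+\int_0^tE\,d\cM$. The maximal inequality for non-negative supermartingales gives the result.
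\end{proof}

\begin{lemma}[{\cite[Theorem 4.2.5]{PR}, after localisation}]\label{lem energy}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Suppose that $dz=f\,dt+\sum_ih_i\,dW^i$ in $\mathcal V^*$, with $z_0\in\mathcal H$. Suppose that $z$, $f$ and $(h_i)$ are progressively measurable, with paths in $L^2(0,T;\mathcal V)$, $L^2(0,T;\mathcal V^*)$ and $L^2(0,T;\ell^2(\mathcal H))$. Then $z$ has continuous paths in $\mathcal H$, and
\[
d\norm{z}_{\mathcal H}^2=\Big(2\inner{f}{z}_{\mathcal V^*\times\mathcal V}+\sum_i\norm{h_i}_{\mathcal H}^2\Big)dt+2\sum_i\inner{h_i}{z}_{\mathcal H}\,dW^i .
\]
\end{lemma}

\begin{lemma}[Delort \cite{Delort}; see also \cite{VW,Schochet}]\label{lem delort}
Let $v^n\rightharpoonup v$ in $H$. Suppose that $\curl v^n$ is bounded in $L^1$ and that its negative parts are uniformly integrable, that is, $\lim_{m\to\infty}\limsup_nN_m^-(\curl v^n)=0$. Then $(v^n_1)^2-(v^n_2)^2$ and $v^n_1v^n_2$ converge in distributions on $\Om$ to the corresponding expressions in $v$. In particular, $\inner{v^n\otimes v^n}{\nabla\phi}\to\inner{v\otimes v}{\nabla\phi}$ for every $\phi\in C^\infty_{0,\sigma}$.
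\end{lemma}

\begin{lemma}[{\cite[Lemma 2.1]{DGT}}]\label{lem int}
Let $\mathcal W^n$ and $\mathcal W$ be cylindrical Brownian Motions over $\ell^2$, each with its own filtration, and let $h^n$ and $h$ be predictable for the respective filtrations. Suppose that, in probability, $\mathcal W^n\to\mathcal W$ uniformly on $[0,T]$ in each coordinate and $h^n\to h$ in $L^2(0,T;\ell^2)$. Then $\int_0^\cdot h^n\,d\mathcal W^n\to\int_0^\cdot h\,d\mathcal W$ in probability in $L^2(0,T)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.1]{GK}}]\label{lem GK}
A sequence of random elements of a Polish space converges in probability if and only if every pair of subsequences has a further subsequence along which the joint laws converge to a measure supported on the diagonal.
\end{lemma}

\begin{thebibliography}{99}
\bibitem{Bessaih} H. Bessaih, Martingale solutions for stochastic Euler equations, Stochastic Anal. Appl. 17 (1999).
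\bibitem{BCF} Z. Brze\'zniak, M. Capi\'nski, F. Flandoli, Stochastic Navier-Stokes equations with multiplicative noise, Stochastic Anal. Appl. 10 (1992).
\bibitem{BFM} Z. Brze\'zniak, F. Flandoli, M. Maurelli, Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{BM} Z. Brze\'zniak, M. Maurelli, Existence for stochastic 2D Euler equations with positive $H^{-1}$ vorticity, arXiv:1906.11523.
\bibitem{BP} Z. Brze\'zniak, S. Peszat, Stochastic two dimensional Euler equations, Ann. Probab. 29 (2001).
\bibitem{CT} F. Cipriano, I. Torrecilla, Inviscid limit for 2D stochastic Navier-Stokes equations, Stochastic Process. Appl. 125 (2015).
\bibitem{CMR} T. Clopeau, A. Mikeli\'c, R. Robert, On the vanishing viscosity limit for the 2D incompressible Navier-Stokes equations with the friction type boundary conditions, Nonlinearity 11 (1998).
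\bibitem{CLNV} P. Constantin, M. C. Lopes Filho, H. J. Nussenzveig Lopes, V. Vicol, Vorticity measures and the inviscid limit, Arch. Ration. Mech. Anal. 234 (2019).
\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam, Local martingale and pathwise solutions for an abstract fluids model, Physica D 240 (2011).
\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991).
\bibitem{Demmel} J. Demmel, 2D Navier-Stokes with viscosity-dependent Navier slip: strong convergence for unbounded initial velocity, arXiv:2611.05212.
\bibitem{DRP} L. De Rosa, J. Park, No anomalous dissipation in two-dimensional incompressible fluids, arXiv:2403.04668.
\bibitem{ELN} T. M. Elgindi, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Absence of anomalous dissipation for vortex sheets, arXiv:2504.18523.
\bibitem{Goodair} D. Goodair, Navier-Stokes equations with Navier boundary conditions and stochastic Lie transport: well-posedness and inviscid limit, arXiv:2308.04290.
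\bibitem{Goodair2} D. Goodair, High order smoothness for stochastic Navier-Stokes equations with transport and stretching noise on bounded domains, arXiv:2408.13791.
\bibitem{Goodair3} D. Goodair, Infinite boundary friction limit for weak solutions of the stochastic Navier-Stokes equations, arXiv:2504.06238.
\bibitem{GK} I. Gy\"ongy, N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, Probab. Theory Related Fields 105 (1996).
\bibitem{Holm} D. D. Holm, Variational principles for stochastic fluid dynamics, Proc. R. Soc. A 471 (2015).
\bibitem{Kelliher} J. P. Kelliher, Navier-Stokes equations with Navier boundary conditions for a bounded domain in the plane, SIAM J. Math. Anal. 38 (2006).
\bibitem{Krylov} N. V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains, Probab. Theory Related Fields 98 (1994).
\bibitem{Lions} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.
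\bibitem{LNP} M. C. Lopes Filho, H. J. Nussenzveig Lopes, G. Planas, On the inviscid limit for two-dimensional incompressible flow with Navier friction condition, SIAM J. Math. Anal. 36 (2005).
\bibitem{Majda} A. J. Majda, Remarks on weak solutions for vortex sheets with a distinguished sign, Indiana Univ. Math. J. 42 (1993).
\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity for the Navier-Stokes equation with Navier boundary condition, Arch. Ration. Mech. Anal. 203 (2012).
\bibitem{Memin} E. M\'emin, Fluid flow dynamics under location uncertainty, Geophys. Astrophys. Fluid Dyn. 108 (2014).
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).
\bibitem{PR} C. Pr\'ev\^ot, M. R\"ockner, A Concise Course on Stochastic Partial Differential Equations, Lecture Notes in Math. 1905, Springer, 2007.
\bibitem{Schochet} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995).
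\bibitem{VW} I. Vecchi, S. Wu, On $L^1$-vorticity for 2-D incompressible flow, Manuscripta Math. 78 (1993).
\bibitem{Yudovich} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963).
\end{thebibliography}

\end{document}
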